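\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator*{\argmin}{arg\,min}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Regret}{Regret}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\dy}[1]{\lfloor #1\rfloor_2}

\title{A Short Analysis of\\ Streaming Sparse Regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the guarantees of Steinhardt, Wager and Liang for
streaming sparse regression: logarithmic regret, no false discoveries, and squared
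parameter error of order $k\log(d\log T)/T$ for a $k$-sparse target, $d$ features
and $T$ examples. Their three main theorems follow from one inequality for a copy
of the algorithm that is told the true support. The argument needs no conjugate
duality, no implicit bound on the cost of sparsity, and no online-to-batch
conversion. It also allows a slightly weaker irrepresentability condition.
\end{abstract}

\section{Introduction}

When high-dimensional data arrive too quickly to be stored, one would like an
estimator with the cost of stochastic gradient descent and the accuracy of the
lasso. At time $t$, such a method commits to a weight vector $w_t\in\RR^d$ and then
sees a loss $f_t$, for example $f_t(w)=\frac12(y_t-w^\top x_t)^2$. If the expected
loss has a $k$-sparse minimizer $w^*$, the method can be judged by
\[
\Regret_T=\sum_{t=1}^T\bigl(f_t(w_t)-f_t(w^*)\bigr)
\qquad\text{and}\qquad \norm{\hat w_T-w^*}_2^2,
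\]
where $\hat w_T$ is an average of the iterates.

Steinhardt, Wager and Liang \cite{swl}, henceforth SWL, showed that
soft-thresholding accumulated gradients at a growing level gives regret of order
$k\log(d\log T)\log T$. A weighted variant has parameter error of order
$k\log(d\log T)/T$, even when the noise features are mildly correlated with the
signal. Their proof passes through more than fifteen intermediate results. It
refines a mirror descent bound, controls the effect of the $L_1$ penalty by the
regret itself, and solves the resulting implicit inequalities. It then repeats these
steps with weights, converts regret into risk, and treats correlated noise by an
induction that alternates between error bounds and support bounds.

Our contribution is a proof of the same results from four short lemmas. It treats
both algorithms and both noise conditions together. The only results we import are
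Hoeffding's lemma and Ville's maximal inequality.

\subsection{One Recursion for Two Algorithms}

Fix $\eta,\lambda>0$ and one of two schedules of weights and thresholds:
\[
\textbf{online: } a_t=1,\ \ \lambda_t=\lambda\sqrt{t+1};
\qquad\qquad
\textbf{weighted: } a_t=t,\ \ \lambda_t=\lambda t^{3/2}.
\]
Write $A_t=\sum_{s=1}^t a_s$. For $t\ge1$, streaming sparse regression sets
\begin{equation}\label{eq:ssr}
\theta_t=\sum_{s<t}a_s\bigl(\eta w_s-\nabla f_s(w_s)\bigr),\qquad
w_t=\argmin_{w}\Bigl\{\frac{\eta A_{t-1}}2\norm{w}_2^2-\theta_t^\top w
+\lambda_t\norm{w}_1\Bigr\},
\end{equation}
and $\hat w_t=A_t^{-1}\sum_{s\le t}a_sw_s$. Thus $w_1=0$, and each later $w_t$ is
found by soft-thresholding $\theta_t$ at $\lambda_t$ and dividing by
$\eta A_{t-1}$. The two schedules give Algorithms 1 and 2 of SWL, with their
parameter $\epsilon$ set to zero as in their theorems.

\subsection{Related work}

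The closest work is \cite{swl}, and we know of no other proof of its theorems. We
keep two of its devices: the supermartingale with negative drift from its Lemma 6.1,
and the union bound over dyadic scales from its Lemma A.2. Howard et al.\
\cite{howard} give a general account of such time-uniform bounds.

Our other ingredients are also familiar. The update \eqref{eq:ssr} is a proximal
form of regularized dual averaging \cite{xiao}, and our deterministic lemma uses the
usual induction for follow-the-regularized-leader; compare McMahan
\cite[Theorem 2]{mcmahan}. Solving a problem on the true support and then checking
the other coordinates is Wainwright's primal-dual witness method \cite{wainwright},
which we apply to a whole trajectory. Absorbing an $L_1$ term into a quadratic by
the AM--GM inequality is routine for the batch lasso \cite[Chapter 6]{bvdg}. The
weights $a_t=t$ were used for stochastic gradient descent by Lacoste-Julien, Schmidt
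and Bach \cite{lsb}, with high-probability bounds due to Harvey, Liaw and Randhawa
\cite{hlr}. What we add is an arrangement of these tools in which no quantity has to
be bounded in terms of itself.

Comparable rates are known for other algorithms, based on epochs \cite{anw,gw} or on
hard thresholding with $O(d^2)$ memory \cite{ys}. Support recovery by dual averaging
has also been studied for a fixed regularized objective \cite{lw} and in the limit
of small step sizes \cite{cc}.

\subsection{Outline}

Section~\ref{sec:main} states the theorem and explains the plan.
Sections~\ref{sec:witness} and~\ref{sec:loss} bound the loss of the witness, and
Section~\ref{sec:support} finishes the proof by showing that the algorithm follows
the witness. Section~\ref{sec:radius}, which the proof does not use, examines a
condition on the iterates that is tacit in \cite{swl}. The lemmas and propositions
are proved in the appendix.

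\section{Guarantees for Streaming Sparse Regression}\label{sec:main}

\subsection{Theoretical Setup}

Let $f_1,f_2,\dots$ be random differentiable functions on $\RR^d$, not necessarily
convex. Write $\cF_t=\sigma(f_1,\dots,f_t)$ and $\EE_t=\EE[\,\cdot\mid\cF_t]$. We
denote the $j$th coordinate of $w$ by $w[j]$, and write $w[S]$ for $w$ with the
coordinates outside $S$ set to zero. We assume the following, with $\alpha,B>0$,
$k\ge1$ and $\rho\ge0$.

\begin{enumerate}
\item \textbf{Statistical Sparsity:} For a fixed function $\cL$, we have
$\EE_{t-1}f_t=\cL$ and $\EE_{t-1}\nabla f_t=\nabla\cL$ for all $t$. The minimizer
$w^*$ of $\cL$ has support $S$, with $|S|\le k$ and $\norm{w^*}_1\le R$. We put
\[
\cK=\{w:\norm{w}_1\le R\},\qquad \cH=\{w\in\cK:\supp(w)\subseteq S\}.
\]
\item \textbf{Strong Convexity in Expectation:} The function
$\cL(w)-\frac\alpha2\norm{w[S]}_2^2$ is convex.
\item \textbf{Bounded Gradients:} Almost surely, $\norm{\nabla f_t}_\infty\le B$
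on $\cH$.
\item \textbf{Weakly Correlated Noise:} For $w\in\cH$ and $j\notin S$,
\[
\bigl|\nabla\cL(w)[j]\bigr|\le\frac{\rho\alpha}{\sqrt k}\,\norm{w-w^*}_2 .
\]
\end{enumerate}

The first three assumptions are those of SWL, with their exchange of gradient and
expectation written out. The fourth contains both of their noise conditions. For
$\rho=0$ it is their orthogonality assumption. For least squares we have
$\nabla\cL(w)[j]=\EE\bigl[x[j]\,x^\top(w-w^*)\bigr]$, and this is the covariance
bounded by their irrepresentability assumption (features being centered, as in the
proof of their Lemma 8.1).

Assumptions 3 and 4 say nothing outside the ball $\cK$. SWL apply them at the
iterates, and so take for granted that $w_t\in\cK$: their Lemma 6.1 requires
$w_t\in\cH$, and is invoked once only the support has been checked. We state this
condition explicitly. It holds automatically for the \emph{constrained} version of
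\eqref{eq:ssr}, which minimizes over $\cK$. For the unconstrained version,
Section~\ref{sec:radius} shows that it can be omitted when $R$ is large enough, and
that otherwise the bounds can be false without it.

\subsection{Main Result}

\begin{theorem}[support, regret and parameter error]\label{thm:main}
Suppose that Assumptions 1--4 hold, with $\rho=0$ for the online schedule or
$\rho<1/\sqrt{20}$ for the weighted schedule. Given $T\ge1$ and $\delta\in(0,1)$,
run either version of \eqref{eq:ssr} with $\eta=\alpha/2$ and
\begin{equation}\label{eq:lambda}
\lambda\ge\frac{3B\sqrt\ell}{2(1-\sqrt{20}\,\rho)},\qquad\text{where}\quad
\ell=\log\frac{6dN}{\delta},\quad N=\log_2(2Ta_T^2).
\end{equation}
Then, with probability at least $1-\delta$, for every $t\le T$ such that
$w_1,\dots,w_t\in\cK$, both $w_t$ and $\hat w_t$ are supported in $S$, and
\begin{align}
\Regret_t&\le\frac{20k\lambda^2}{\alpha}(1+\log t)
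&&\text{(online schedule)},\label{eq:regret}\\
\frac\alpha2\norm{\hat w_t-w^*}_2^2\le\cL(\hat w_t)-\cL(w^*)
&\le\frac{40k\lambda^2}{\alpha(t+1)}
&&\text{(weighted schedule)}.\label{eq:param}
\end{align}
\end{theorem}

For $\rho=0$, equality in \eqref{eq:lambda} gives exactly the tuning of SWL for each
algorithm. Then \eqref{eq:regret} is their Theorem 2.1 and \eqref{eq:param} gives
their Theorem 2.2.

\subsection{Irrepresentable Features}

Theorem 2.3 of SWL concerns the weighted schedule with $\rho<1/\sqrt{24}$. With
$x=\sqrt{20}\,\rho$, we have $6(1-x)^2-(1-24\rho^2)=5(1-6x/5)^2\ge0$. Equality in
\eqref{eq:lambda} therefore yields
\[
\norm{\hat w_T-w^*}_2^2
\le\frac{180}{(1-\sqrt{20}\,\rho)^2}\,\frac{kB^2\ell}{\alpha^2T}
\le\frac{1080}{1-24\rho^2}\,\frac{kB^2\ell}{\alpha^2T},
\]
which is their bound. The first inequality holds on a larger range of $\rho$, stays
finite at $\rho=1/\sqrt{24}$, and is not restricted to least squares.

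\subsection{Proof Outline and Intuition}

We first run the recursion inside $\cH$, where all the assumptions apply and sparsity
is given. If $e_t$ is the error of this run, strong convexity supplies a gain of
$\frac\alpha2a_t\norm{e_t}_2^2$ in round $t$. We spend the gain in that same round,
according to
\[
\frac\alpha2=\underbrace{\ \frac\alpha4\ }_{\text{proximal term}}
+\underbrace{\ \frac\alpha8\ }_{\text{growth of the penalty}}
+\underbrace{\ \frac\alpha8\ }_{\text{sampling noise}}.
\]
SWL use all of the gain on the first and third items. They must then return to the
penalty and bound it by the regret, which is the source of their implicit
inequalities. Reserving a share for the penalty removes that stage.

The noise bound uses only the size and the conditional mean of the excess loss. It
therefore applies directly to the population loss as well as to the observed loss,
and no conversion between them is needed. Finally, the error bound is proved before
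anything is known about the noise coordinates. We can use it to control their drift,
so correlated features cost one application of Cauchy--Schwarz.

\section{A Witness on the True Support}\label{sec:witness}

From now on we work under the hypotheses of Theorem~\ref{thm:main}. The
\emph{witness} $u_1,u_2,\dots$ is the sequence produced by \eqref{eq:ssr} when the
minimum is taken over $\cH$. Writing $g_s=\nabla f_s(u_s)$ and expanding the squares,
we can express it as
\begin{equation}\label{eq:witness}
u_t=\argmin_{w\in\cH}\Psi_t(w),\qquad
\Psi_t(w)=\sum_{s<t}a_s\Bigl(g_s^\top w+\frac\alpha4\norm{w-u_s}_2^2\Bigr)
+\lambda_t\norm{w}_1 .
\end{equation}
The minimizer is unique and $\cF_{t-1}$-measurable. Set
\[
e_t=u_t-w^*,\qquad \mu_t=\lambda_t-\lambda_{t-1}\ \ (\text{with }\lambda_0=0),
\qquad h_t=\sum_{s\le t}\frac{a_s}s .
\]
Thus $h_t\le1+\log t$ for the online schedule and $h_t=t$ for the weighted one. Both
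schedules satisfy
\begin{equation}\label{eq:schedule}
0\le\mu_t\le\frac{3\lambda a_t}{2\sqrt t},\qquad \frac{a_t}{A_t}\le\frac2t,\qquad
a_t\le h_t,\qquad \lambda a_t\sqrt t\le\lambda_t .
\end{equation}
Our first lemma is deterministic. It accounts for the proximal term and the penalty.

\begin{lemma}[linearized regret]\label{lem:linear}
For every $t\ge1$,
\[
\sum_{s\le t}a_sg_s^\top e_s\le\frac{3\alpha}8\sum_{s\le t}a_s\norm{e_s}_2^2
+\frac k\alpha\Bigl(2B^2+\frac92\lambda^2\Bigr)h_t .
\]
\end{lemma}

\section{Regret and Risk from One Martingale Bound}\label{sec:loss}

All the probability in the proof is contained in the following standard bound. We
apply it at most $2d+2$ times, so the total failure probability is at most
$(2d+2)Ne^{-\ell}\le\delta$.

\begin{lemma}[concentration at several scales]\label{lem:conc}
Let $X_t$ be $\cF_t$-measurable with $|X_t|\le c_t$, where $c_t$ is bounded and
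$\cF_{t-1}$-measurable. Let $\gamma_1,\dots,\gamma_T>0$ be deterministic and take at
most $N$ distinct values. With probability at least $1-Ne^{-\ell}$, for all $t\le T$,
\[
\sum_{s\le t}X_s\le\sum_{s\le t}\Bigl(\EE_{s-1}X_s+\frac{\gamma_t}2c_s^2\Bigr)
+\frac\ell{\gamma_t}.
\]
\end{lemma}

We apply this to the difference between the excess loss and its linearization. After
paying for the noise, the negative drift that remains cancels the quadratic term of
Lemma~\ref{lem:linear}.

\begin{lemma}[excess loss of the witness]\label{lem:loss}
With probability at least $1-2Ne^{-\ell}$, both the sequence
$r_s=f_s(u_s)-f_s(w^*)$ and the sequence $r_s=\cL(u_s)-\cL(w^*)$ satisfy
\begin{equation}\label{eq:key}
\sum_{s\le t}a_sr_s\le\frac{20k\lambda^2}{\alpha}\,h_t\qquad\text{for all }t\le T.
\end{equation}
\end{lemma}

The second choice also controls distances. Indeed, since $w^*$ minimizes $\cL$,
Assumption 2 gives
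\begin{equation}\label{eq:growth}
\frac\alpha2\norm{w-w^*}_2^2\le\cL(w)-\cL(w^*)\qquad\text{for }w\in\cH.
\end{equation}

\section{From the Witness to the Algorithm}\label{sec:support}

It remains to see that the support constraint on the witness never binds. This is so
if the gradients accumulated outside $S$ stay below the threshold.

\begin{lemma}[noise coordinates]\label{lem:noise}
With probability at least $1-\delta$, the conclusion of Lemma~\ref{lem:loss} holds
and
\begin{equation}\label{eq:dual}
\Bigl|\sum_{s<t}a_sg_s[j]\Bigr|\le\lambda_t
\qquad\text{for all }t\le T\text{ and }j\notin S .
\end{equation}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Work on the event of Lemma~\ref{lem:noise}. Each $u_s$ vanishes outside $S$, so for
$t\le T$ and any $w$,
\[
\Psi_t(w)-\Psi_t(w[S])\ge\sum_{j\notin S}
\Bigl(\lambda_t\,|w[j]|+w[j]\sum_{s<t}a_sg_s[j]\Bigr)\ge0 .
\]
Since $w[S]\in\cH$ whenever $w\in\cK$, the unique minimizer of $\Psi_t$ over $\cK$ is
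$u_t$. If $w_s=u_s$ for all $s<t$, then $w_t$ minimizes $\Psi_t$ over $\RR^d$ or over
$\cK$, and so $w_t\in\cK$ forces $w_t=u_t$. By induction, the algorithm equals the
witness for as long as it stays in $\cK$.

The support claim follows, and \eqref{eq:regret} is \eqref{eq:key} for the first
choice of $r_s$. For \eqref{eq:param}, divide \eqref{eq:key} for the second choice by
$A_t=t(t+1)/2$, and use the convexity of $\cL$ and \eqref{eq:growth}.
\end{proof}

\section{The Role of the Radius}\label{sec:radius}

We close with two facts about the condition $w_t\in\cK$ for the unconstrained
recursion. The first is that no proof can simply drop it, here or in \cite{swl}.

\begin{proposition}[failure for a small radius]\label{prop:small}
Let $d=k=\alpha=B=1$, $\rho=0$ and $\delta=1/2$, and take equality in
\eqref{eq:lambda}. For every large enough $T$, there are least squares problems
indexed by $R\in(0,1/2]$ that satisfy Assumptions 1--4, and on which the
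unconstrained recursion has $\Regret_T\to\infty$ (online schedule) and
$|\hat w_T-w^*|\to\infty$ (weighted schedule) as $R\to0$.
\end{proposition}

The second is that the condition is unnecessary once the ball leaves enough room
around $w^*$.

\begin{proposition}[no exit for a large radius]\label{prop:large}
Suppose that $\norm{\nabla f_t(0)}_\infty\le B_0$ for all $t$, where $0<B_0\le B$, and
that
\[
R>\norm{w^*}_1+\frac{13kB_0}\alpha\sqrt{2+2\log(\lambda/B_0)} .
\]
Then Theorem~\ref{thm:main} holds without the condition $w_1,\dots,w_t\in\cK$.
\end{proposition}

For least squares with $\norm{x_t}_\infty\le B_x$ and $|y_t|\le B_y$, we may take
$B_0=B_xB_y$ and $B=B_0+RB_x^2$. The smallest $\lambda$ allowed by \eqref{eq:lambda}
then grows linearly in $R$, so every large enough $R$ qualifies.

\section{Discussion}

The guarantees for streaming sparse regression all come from the inequality
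\eqref{eq:key}. The weights decide whether it controls regret or estimation error,
and the same inequality keeps correlated noise features out of the model. We have not
optimized absolute constants. At $\rho=0$ ours are $45$ for regret and $90$ for
excess risk, where the calculations in \cite{swl} report $22$ and $269$.

Like the original proof, ours relies on the iterates never leaving the true support.
It therefore does not answer the question, raised by SWL, of whether the same
algorithm succeeds under a restricted isometry condition alone.

\appendix
\section{Proofs}

We repeatedly use $\norm{v}_1\le\sqrt k\norm{v}_2$ for vectors $v$ supported in $S$.
For $x\ge1$, let $\dy{x}$ be the largest power of two not exceeding $x$. It takes at
most $N$ values as $x$ ranges over $[1,Ta_T^2]$.

\subsection{Proofs for Section~\ref{sec:witness}}

\begin{proof}[Proof of Lemma~\ref{lem:linear}]
Let $F_0=0$ and
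\[
F_t(w)=\sum_{s\le t}\Bigl(a_sg_s^\top(w-u_s)+\frac{\alpha a_s}4\norm{w-u_s}_2^2
+\mu_s\bigl(\norm{w}_1-\norm{u_s}_1\bigr)\Bigr).
\]
Up to a constant, $F_t(w)-a_tg_t^\top(w-u_t)$ equals
$\Psi_t(w)+\frac{\alpha a_t}4\norm{w-u_t}_2^2$. It is therefore
$(\alpha A_t/2)$-strongly convex and is minimized over $\cH$ at $u_t$, where its
value is $F_{t-1}(u_t)$. Hence, for $w\in\cH$,
\begin{align}
F_t(w)&\ge F_{t-1}(u_t)-a_tB\sqrt k\,\norm{w-u_t}_2
+\frac{\alpha A_t}4\norm{w-u_t}_2^2\label{eq:step}\\
&\ge\min_{\cH}F_{t-1}-\frac{kB^2a_t^2}{\alpha A_t}.\notag
\end{align}
By induction and \eqref{eq:schedule}, $F_t(w^*)\ge-2kB^2h_t/\alpha$. That is,
\[
\sum_{s\le t}a_sg_s^\top e_s\le\frac{2kB^2}\alpha h_t+\sum_{s\le t}
\Bigl(\frac{\alpha a_s}4\norm{e_s}_2^2
+\mu_s\bigl(\norm{w^*}_1-\norm{u_s}_1\bigr)\Bigr).
\]
The lemma follows because, by AM--GM and \eqref{eq:schedule},
\[
\mu_s\bigl(\norm{w^*}_1-\norm{u_s}_1\bigr)\le\mu_s\sqrt k\,\norm{e_s}_2
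\le\frac{\alpha a_s}8\norm{e_s}_2^2+\frac{2k\mu_s^2}{\alpha a_s}
\le\frac{\alpha a_s}8\norm{e_s}_2^2+\frac{9k\lambda^2}{2\alpha}\,\frac{a_s}s .\qedhere
\]
\end{proof}

\subsection{Proofs for Section~\ref{sec:loss}}

\begin{proof}[Proof of Lemma~\ref{lem:conc}]
Hoeffding's lemma \cite{hoeffding} states that
$\EE e^{\gamma(X-\EE X)}\le e^{\gamma^2c^2/2}$ whenever $|X|\le c$. Applied
conditionally, it shows that for fixed $\gamma>0$,
\[
Y_t=\exp\sum_{s\le t}\Bigl(\gamma(X_s-\EE_{s-1}X_s)-\frac{\gamma^2}2c_s^2\Bigr)
\]
is a nonnegative supermartingale with $Y_0=1$. Ville's inequality \cite{ville} states
that such a process ever exceeds $e^\ell$ with probability at most $e^{-\ell}$. Now
take logarithms, divide by $\gamma$, and use a union bound over the values of
$\gamma_t$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:loss}]
For either choice of $r_s$ we have $\EE_{s-1}r_s=\cL(u_s)-\cL(w^*)$. We also have
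$|r_s|\le B\norm{e_s}_1$, because the segment from $w^*$ to $u_s$ lies in $\cH$. By
Assumptions 2 and 3, the variables $X_s=a_s(r_s-g_s^\top e_s)$ thus satisfy
\[
\EE_{s-1}X_s\le-\frac{\alpha a_s}2\norm{e_s}_2^2,\qquad
|X_s|\le c_s=2a_sB\sqrt k\,\norm{e_s}_2 .
\]
Apply Lemma~\ref{lem:conc}, once for each choice, with
$\gamma_t=\alpha/(32kB^2\dy{a_t})$. For $s\le t$ we have $a_s\le2\dy{a_t}$, and so
$\frac{\gamma_t}2c_s^2\le\frac{\alpha a_s}8\norm{e_s}_2^2$. We obtain
\begin{equation}\label{eq:mart}
\sum_{s\le t}a_s\bigl(r_s-g_s^\top e_s\bigr)
\le-\frac{3\alpha}8\sum_{s\le t}a_s\norm{e_s}_2^2+\frac{32kB^2\ell}\alpha\,a_t .
\end{equation}
Add Lemma~\ref{lem:linear}. Since $a_t\le h_t$, $\ell\ge1$ and
$B^2\ell\le\frac49\lambda^2$,
\[
\sum_{s\le t}a_sr_s\le\frac k\alpha\Bigl(34B^2\ell+\frac92\lambda^2\Bigr)h_t
\le\frac{20k\lambda^2}\alpha\,h_t.\qedhere
\]
\end{proof}

\subsection{Proofs for Section~\ref{sec:support}}

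\begin{proof}[Proof of Lemma~\ref{lem:noise}]
Let $v_t=a_t\sqrt t$ and $n_t=\dy{v_t}$. For each $j\notin S$ and each sign, apply
Lemma~\ref{lem:conc} with $X_s=\pm a_sg_s[j]$, $c_s=a_sB$ and
$\gamma_t=\sqrt\ell/(Bn_t)$. With probability at least
$1-(2d+2)Ne^{-\ell}\ge1-\delta$, these applications and the two in
Lemma~\ref{lem:loss} all succeed. Assumption 4 and $\sum_{s\le t}a_s^2\le v_t^2$ then
give, for all $t\le T$,
\[
\Bigl|\sum_{s\le t}a_sg_s[j]\Bigr|
\le B\sqrt\ell\,\Bigl(\frac{v_t^2}{2n_t}+n_t\Bigr)
+\frac{\rho\alpha}{\sqrt k}\sum_{s\le t}a_s\norm{e_s}_2 .
\]
Because $(v_t-n_t)(v_t-2n_t)\le0$, the first term is at most
$\frac32B\sqrt\ell\,v_t$, which is at most $(1-\sqrt{20}\,\rho)\lambda_{t+1}$ by
\eqref{eq:lambda} and \eqref{eq:schedule}. The second term vanishes for the online
schedule, where $\rho=0$. For the weighted schedule, Cauchy--Schwarz,
\eqref{eq:growth} and \eqref{eq:key} bound it by
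\[
\frac{\rho\alpha}{\sqrt k}\Bigl(A_t\sum_{s\le t}a_s\norm{e_s}_2^2\Bigr)^{1/2}
\le\frac{\rho\alpha}{\sqrt k}
\Bigl(\frac{t(t+1)}2\cdot\frac{40k\lambda^2t}{\alpha^2}\Bigr)^{1/2}
\le\sqrt{20}\,\rho\,\lambda_{t+1}.
\]
This proves \eqref{eq:dual} at time $t+1$. At time $1$ the sum is empty.
\end{proof}

The proof of Theorem~\ref{thm:main} is now complete.

\subsection{Proofs for Section~\ref{sec:radius}}

\begin{proof}[Proof of Proposition~\ref{prop:small}]
Take $f_t(w)=(w-R)^2/(4R)$, so that $w^*=R$. Then $f_t''\ge1$, and $|f_t'|\le1$ on
$[-R,R]$, so the assumptions hold. Up to the first time $\tau$ with $w_\tau\ne0$, we
have $\theta_t=A_{t-1}/2$. Thus $\tau$ and $w_\tau$ do not depend on $R$, and
$\tau<T$ for large $T$ because $\lambda=O(\sqrt{\log\log T})$. As $R\to0$, we get
$\Regret_T\ge f_\tau(w_\tau)\to\infty$. Moreover,
\[
\theta_{t+1}=\theta_t+a_t\Bigl(\frac{w_t}2-\frac{w_t-R}{2R}\Bigr),
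\]
so by induction $|\theta_{\tau+i}|$ and $|w_{\tau+i}|$ have exact order $R^{-i}$. The
last iterate dominates the average, and $|\hat w_T|\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:large}]
Work on the event in the proof of Lemma~\ref{lem:noise}. It suffices to show that
$\norm{u_t}_1<R$ for $t\le T$. Indeed, $u_t$ is then an interior minimizer of the
convex function $\Psi_t$ over $\cK$, hence its global minimizer, and $w_t=u_t$ by
induction.

Let $t_0=(\lambda/B_0)^2\ge1$. For $t\le t_0$ we have
$B_0A_{t-1}\le B_0ta_t\le\lambda_t$, so $u_t=0$ by induction. For $t>t_0$, take
$w=w^*$ in \eqref{eq:step} and keep half of the quadratic term:
\[
F_t(w^*)\ge\min_{\cH}F_{t-1}-\frac{2kB^2a_t^2}{\alpha A_t}
+\frac{\alpha A_t}8\norm{e_t}_2^2 .
\]
Lemma~\ref{lem:linear} therefore remains true with $\frac{\alpha A_t}8\norm{e_t}_2^2$
added on the left and $kB^2a_t^2/(\alpha A_t)\le k\lambda^2h_t/\alpha$ added on the
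right. Adding \eqref{eq:mart} for $r_s=\cL(u_s)-\cL(w^*)\ge0$ gives
$\frac{\alpha A_t}8\norm{e_t}_2^2\le21k\lambda^2h_t/\alpha$. Both schedules have
$h_t/A_t\le(2+\log t)/t$, and the right side decreases for $t\ge1$. Hence
\[
\norm{e_t}_1\le\sqrt k\,\norm{e_t}_2
\le\frac{13k\lambda}\alpha\sqrt{\frac{2+\log t_0}{t_0}}
=\frac{13kB_0}\alpha\sqrt{2+2\log(\lambda/B_0)}<R-\norm{w^*}_1.\qedhere
\]
\end{proof}

\end{document}
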